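# When does gradient descent dominate ridge regression? A sharp √n law, and dominance without concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Early-stopped gradient descent (GD) is known to match the prediction risk of ridge regression up to a constant when the features have independent sub-Gaussian coordinates and the signal-to-noise ratio (SNR) is bounded. We show that this is false for general distributions and determine the exact order of the failure: ridge can beat optimally stopped GD by a factor of order $\sqrt{n\cdot\mathrm{SNR}}$, and by no more. There are mixtures of two Gaussians, with SNR at most one, on which ridge has risk $O(n^{-1/2})$ while every stable GD iterate and every principal component regression has loss bounded away from zero. We then prove that GD does dominate ridge, in expectation and at every sample size, for three large classes: all centered Gaussian designs, with no SNR condition; independent symmetric coordinates with only second moments; and arbitrary distributions with $\|x\|\le R$, for penalties $\lambda\gtrsim R^2/n$. The last threshold is sharp.

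## 1. Background

Richards, Dobriban and Rebeschini [1] ask when GD beats ridge regression. They study fixed designs with an isotropic random signal, where tuned ridge is linear Bayes optimal, and compare how closely finite classes of each method approach that optimum. The broader question concerns the out-of-sample risk itself, for an arbitrary signal and an arbitrary data distribution. The best previous results are the following.

- Ali, Kolter and Tibshirani [2] prove that gradient flow at time $1/\lambda$ has at most $1.69$ times the estimation risk of ridge. For out-of-sample prediction they need an isotropic prior. Their Remark 8 leaves the general case open.
- Wu, Bartlett, Kakade, Lee and Yu [3] prove that the prediction risk of GD is at most a constant times that of ridge, and can be polynomially smaller. They assume a well-specified model, bounded SNR, a symmetry condition, and **independent sub-Gaussian** whitened coordinates. Their bound for GD holds with high probability. They leave more general distributions as future work.
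- Kim, Fu, Bartlett, Lee and Wu [4] prove, under essentially the same assumptions, that principal component regression (PCR) dominates GD. For Gaussian designs with bounded SNR, they show that it dominates all monotone spectral filters.
- Cheng [5] gives deterministic equivalents for the risk of analytic filters, assuming independent sub-Gaussian coordinates or convex concentration.

We settle the distribution-free question in Theorems 1 and 2, and extend dominance in Theorems 3–5. In particular, of the two main hypotheses of [3], sub-Gaussianity can be removed entirely, while independence cannot simply be dropped.

## 2. Setting and results

Let $x$ take values in $\mathbb R^d$ or $\ell^2$, so kernel methods are included. Assume $\mathbb E\|x\|^2<\infty$ and $\mathbb Ey^2<\infty$. Put $\Sigma=\mathbb Exx^\top$, $f^*(x)=\mathbb E[y\mid x]$ and $\varepsilon=y-f^*(x)$. The function $f^*$ need not be linear. The loss and the risk are
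$$\mathcal E(w)=\mathbb E_x\big(\langle w,x\rangle-f^*(x)\big)^2,\qquad \mathcal R(\hat w)=\mathbb E\,\mathcal E(\hat w).$$
Norms of functions of $x$ are $L^2$ norms. A problem is *homoscedastic* if $\mathbb E[\varepsilon^2\mid x]=\sigma^2$ is constant, and then $\mathrm{SNR}=\|f^*\|^2/\sigma^2$. The letters $c,C$ denote positive universal constants.

Given $n$ i.i.d. samples, let $X$ be the design matrix. We also write $y,f,\varepsilon$ for the vectors of responses, values of $f^*$, and noises. Put
$$Z=X/\sqrt n,\qquad S=Z^\top Z,\qquad K=ZZ^\top .$$
A *filter* $\psi$ with $\psi(0)=1$ defines the estimator
$$\hat w_\psi=g(S)X^\top y/n=X^\top g(K)y/n,\qquad g(s)=(1-\psi(s))/s .$$

- Ridge, written $\hat w_\lambda$ for $\lambda>0$, has filter $u(s)=\lambda/(s+\lambda)$.
- GD from zero with *stable* steps $0<\eta_k\le1/\|S\|$ has filter $\prod_k(1-\eta_ks)$. Its *time* is $T=\sum_k\eta_k$.
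- Gradient flow at time $T$ has filter $e^{-Ts}$.

A GD run or flow is *matched to $\lambda$* if $1\le\lambda T\le2$ and its schedule is either deterministic or a measurable function of the eigenvalues of $K$. We write $\hat w_{\rm GD}$ for any matched estimator. Set
$$L=2e\ \text{ in general},\qquad L=4/e\ \text{ for gradient flow with }T=1/\lambda .$$

### The distribution-free law

**Theorem 1.** Consider any homoscedastic problem with $\sigma>0$, any $n\ge1$ and any $\lambda>0$. Let $r=\mathcal R(\hat w_\lambda)$. Then

(a) $\ \mathbb E\sqrt{\mathcal E(\hat w_{\rm GD})}\le L\sqrt r+\dfrac{L\sqrt n\,r}{2\sigma}$;

(b) $\ \mathbb E\min\{\mathcal E(0),\mathcal E(\hat w_{\rm GD})\}\le\big(2L^2+L\sqrt{n\,\mathrm{SNR}}\big)\,r$.

Thus GD always has loss $O_P(r+nr^2/\sigma^2)$. The second term is unavoidable, even for a much larger class of methods.

Call a filter $\psi:[0,\infty)\to[0,1]$ *steep* if it is nonincreasing and $\psi(3s)\le\psi(s)^3$ for all $s$. Gradient flow is steep, and so is PCR, whose filter is $\mathbf 1\{s\le s_0\}$. Every stable GD run is also steep: replacing each factor by its positive part leaves the estimator unchanged, and $(1-3a)_+\le(1-a)_+^3$ for $a\ge0$.

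**Theorem 2.** There is a universal $m_0$ such that, whenever $m_0\le m\le n$ and $0\le\sigma^2\le n/m$, there is a finite-dimensional linear model with independent $N(0,\sigma^2)$ noise and the following properties.

1. The law of $x$ is an equal mixture of two centered, degenerate Gaussians. In particular it is symmetric and sub-Gaussian: $\mathbb Ee^{\langle v,x\rangle}\le e^{v^\top\Sigma v}$ for all $v$.
2. $\|f^*\|^2\le m$, and ridge with $\lambda=1$ has risk at most $C$.
3. With probability at least $0.99$, $\mathcal E(\hat w_\psi)\ge cm$ simultaneously for all steep filters $\psi$.

Properties 2 and 3 also hold for a symmetric design that satisfies the same sub-Gaussian inequality and $\|x\|^2\le Cn(m+\sigma^2)$.

Property 3 covers step sizes, stopping times and PCR thresholds chosen with knowledge of both the data and the truth.

To compare the two theorems, take $\sigma^2=n/m$, divide $y$ by $\sigma$, and put $r_0=m/n$. The noise now has variance one and $\mathrm{SNR}\le nr_0^2$. Ridge has risk at most $Cr_0$, while GD has loss at least $cnr_0^2$ with probability $0.99$. This matches Theorem 1(a). In particular, at unit noise, **ridge risk $o(n^{-1/2})$ forces GD to be consistent, and ridge risk $O(n^{-1/2})$ does not.**

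Taking $m=\sqrt{nb}$ and using Theorem 1(b) gives the sharp worst-case ratio.

**Corollary A (the √n law).** Let $\Gamma(n,b)$ be the smallest constant such that
$$\mathbb E\inf_{T\ge0}\mathcal E(\text{gradient flow at time }T)\le\Gamma(n,b)\,\inf_{\lambda>0}\mathcal R(\hat w_\lambda)$$
for all homoscedastic problems with $\mathrm{SNR}\le b$. For $m_0^2/n\le b\le n$,
$$c\sqrt{nb}\le\Gamma(n,b)\le C\sqrt{nb}.$$

### Three dominance theorems

The next results hold for every $n\ge1$ and $\lambda>0$, and compare two expected risks.

**Theorem 3 (Gaussian designs).** Let $x\sim N(0,\Sigma)$, let $f^*=\langle w^*,\cdot\rangle$, and let the noise be homoscedastic with $\sigma\ge0$. Then
$$\mathcal R(\hat w_{\rm GD})\le L^2\,\mathcal R(\hat w_\lambda).$$

For gradient flow at time $1/\lambda$ the constant is $16/e^2<2.17$. There is no condition on the spectrum or the SNR, so noiseless problems and the interpolation threshold are included.

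**Theorem 4 (independent coordinates, two moments).** Suppose the coordinates of $x$ in some orthonormal basis are independent and symmetric. Let $f^*=\langle w^*,\cdot\rangle$, and let the noise be homoscedastic with $\sigma>0$. Then
$$\mathcal R(\hat w_{\rm GD})\le(L^2+C\,\mathrm{SNR})\,\mathcal R(\hat w_\lambda).$$

**Theorem 5 (all bounded designs).** Suppose only that $\|x\|\le R$. The function $f^*$ and the conditional noise variance are arbitrary. Put $\rho=R^2/(n\lambda)$. For matched gradient flow with deterministic $T$, or matched GD with a deterministic schedule satisfying $\eta_k\le1/(2R^2)$,
$$\mathcal R(\hat w_{\rm GD})\le(L+C\rho)^2\,\mathcal R(\hat w_\lambda).$$

The resulting condition $\rho=O(1)$ for dominance is sharp. In the bounded version of Theorem 2 with $\sigma^2=\min(m,n/m)$, we have $\rho\le Cm$, and the risk ratio is at least $cm$.

Theorem 5 also gives a best-in-class statement in the spirit of [1]: logarithmically many iterates of one run compete with a continuum of ridge estimators.

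**Corollary B.** Let $\|x\|\le R$, and let $w_t$ be the $t$-th GD iterate with step $1/(2R^2)$. Let $\mathcal T$ consist of $0$ and the powers of two up to $4n$. Then
$$\min_{t\in\mathcal T}\mathcal R(w_t)\le C\inf_{\lambda\ge R^2/n}\mathcal R(\hat w_\lambda).$$

**Credit for techniques.** Matrix divided differences are classical, and [4] combines them with leave-one-out arguments to bound the risk of spectral filters. Here they are used to compare two risks directly, with no concentration inequality. Sign symmetrization of the bias appears in [6, 7], exchangeability arguments for ridge in [8], and leave-one-out formulas for GD in [9]. The counterexample uses the observation from benign overfitting [6, 10] that many weak features act like an additional ridge penalty.

## 3. Three lemmas

For a $C^1$ function $h$, write
$$h[s,t]=\int_0^1h'(s+\theta(t-s))\,d\theta,$$
so that $h(s)-h(t)=(s-t)h[s,t]$. For a self-adjoint operator $G$, the notation $h[G,t]$ means the function $s\mapsto h[s,t]$ applied to $G$. Every operator to which we apply a function has finite spectrum.

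The first lemma says that the GD filter is a smooth function of the ridge filter.

**Lemma 1.** Let $\psi$ be matched to $\lambda$. Let $\Lambda=[0,1/\max_k\eta_k]$ for GD and $\Lambda=[0,\infty)$ for the flow. There is $F\in C^3[0,1]$ such that $\psi=F\circ u$ on $\Lambda$, $\|F^{(j)}\|_\infty\le C$ for $0\le j\le3$, and
$$0\le F(v)\le v,\qquad 0\le F'(v)\le L\qquad\text{for }v\in u(\Lambda).$$

*Proof.* On $\Lambda$ we have $0\le1-\eta_ks\le e^{-\eta_ks}$ and $e^{\eta_ks}\le e$. Differentiating the product gives
$$|\psi^{(j)}(s)|\le(eT)^je^{-Ts},\qquad \psi'\le0,\qquad 0\le\psi(s)\le e^{-Ts}\le u(s).$$
These bounds also hold for the flow.

Put $\tau=\lambda T\in[1,2]$, $\xi=s/\lambda$ and $v=u(s)=1/(1+\xi)$, and define $F(v)=\psi(s)$. Since $d/dv=-\lambda(1+\xi)^2\,d/ds$, each of the first three derivatives of $F$ is bounded by a fixed polynomial in $\xi$ times $e^{-\xi}$, hence by $C$. Moreover,
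$$0\le F'\le e\tau(1+\xi)^2e^{-\tau\xi}\le4e^{\tau-1}/\tau\le2e .$$
For the flow with $\tau=1$, we have $F'=(1+\xi)^2e^{-\xi}\le4/e$.

For the flow, $F$ extends smoothly to $0$. For GD, extend $F$ to the left by its cubic Taylor polynomial at the left endpoint of $u(\Lambda)$. ∎

The spectrum of $S$ lies in $\Lambda$. For a matched estimator we may therefore redefine $\psi=F\circ u$ on all of $[0,\infty)$, and we do so. Then
$$-\psi[s,t]=F[u(s),u(t)]\,\frac{\lambda}{(s+\lambda)(t+\lambda)}.\tag{1}$$
Since $g(s)=-\psi[s,0]$ and $F(1)=1$, we also have
$$q(s):=(s+\lambda)g(s)=F[u(s),1]\in[1,L]\qquad(s\in\Lambda).\tag{2}$$

**Lemma 2 (rank-one update).** Let $G'=G\pm aa^\top$, and let $h$ be $C^1$ on an interval containing both spectra. For every vector $b$,
$$h(G')b=h(G)b\pm\Psi(G)a,\qquad\text{where }\Psi(t)=b^\top h[G',t]\,a .$$

*Proof.* If $Gv=tv$, then $(G'-t)v=\pm(a^\top v)a$. Hence $(h(G')-h(t))v=\pm(a^\top v)\,h[G',t]a$. The inner product of this equation with $b$ is the claimed identity tested against $v$. The eigenvectors of $G$ span the space. ∎

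**Lemma 3 (varying multipliers).** Let $U$ be a symmetric matrix with spectrum in $[0,1]$, and put $\Pi_t=\mathbf 1\{U>t\}$. Suppose that $J,J_1,J_2,\dots\in C^1[0,1]$ and their first derivatives are bounded in absolute value by $\kappa$. For every linear map $M$ and vector $b$,
$$\|MJ(U)b\|\le\kappa\Big(\|Mb\|+\int_0^1\|M\Pi_tb\|\,dt\Big),\qquad
\Big(\sum_i[J_i(U)b]_i^2\Big)^{1/2}\le2\kappa\|b\| .$$

*Proof.* We have $J(U)=J(0)I+\int_0^1J'(t)\Pi_t\,dt$, which gives the first bound. It also gives
$$|[J_i(U)b]_i|\le\kappa\Big(|b_i|+\int_0^1|[\Pi_tb]_i|\,dt\Big).$$
Minkowski's inequality gives the second bound. ∎

## 4. Proof of Theorem 1

Let $\mathcal A:\mathbb R^n\to L^2$ send a response vector to its ridge predictor:
$$\mathcal Av=\langle X^\top(K+\lambda)^{-1}v/n,\ \cdot\,\rangle .$$
With $\|\cdot\|_F$ the Hilbert–Schmidt norm, the bias–variance decomposition of ridge is $r=B+\sigma^2V$, where
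$$B=\mathbb E\|\mathcal Af-f^*\|^2,\qquad V=\mathbb E\|\mathcal A\|_F^2=\tfrac1n\,\mathbb E\|\Sigma^{1/2}Z^\top(K+\lambda)^{-1}\|_F^2.\tag{3}$$
The GD predictor is $\mathcal Aq(K)y$. By (2), its variance term satisfies
$$\sigma^2\,\mathbb E\|\mathcal Aq(K)\|_F^2\le L^2\sigma^2V.\tag{4}$$

We first bound the training error of ridge. Let $\tilde w$ be ridge fitted to the noiseless responses $f$, so its training residual is $u(K)f$. For each fixed $w$, the minimality of $\tilde w$ gives
$$\mathbb E\Big[\tfrac1n\|u(K)f\|^2+\lambda\|\tilde w\|^2\Big]\le\mathcal E(w)+\lambda\|w\|^2 .$$
Average this over $w$ drawn from the law of $\tilde w$. The penalty terms are finite and cancel, leaving
$$\mathbb E\|u(K)f\|^2\le nB.\tag{5}$$

Now put $h=(q-1)/u$. Since $q(1-u)=1-\psi$, we have $h=q-\psi/u$. Thus $0\le h\le L$ on $\Lambda$. The error of the GD predictor is $\Delta_1+\Delta_2$, where
$$\Delta_1=\mathcal Af-f^*+\mathcal Aq(K)\varepsilon,\qquad \Delta_2=\mathcal A\,h(K)\,u(K)f .$$
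By (4), $\mathbb E\|\Delta_1\|^2\le L^2r$. By Cauchy–Schwarz and (5),
$$\mathbb E\|\Delta_2\|\le L\sqrt{V\cdot nB}\le\frac{L\sqrt n\,r}{2\sigma}.$$
This proves (a). For (b), take expectations in
$$\min\{\|f^*\|^2,\|\Delta_1+\Delta_2\|^2\}\le2\|\Delta_1\|^2+2\|f^*\|\,\|\Delta_2\| .\qquad∎$$

## 5. Proof of Theorem 2

Half of the samples will carry a large, high-dimensional nuisance component. These samples barely affect the fitted signal coordinates, but they dominate the test loss. We choose their covariance to annihilate the bias of ridge, and show that it cannot annihilate the bias of any steep filter.

### Construction

In $\mathbb R^3$ put
$$A=\operatorname{diag}(1,4,0),\qquad \beta^*=(1,1,1)^\top,\qquad z=(I+A)^{-1}\beta^*=(\tfrac12,\tfrac15,1)^\top .$$
Let $P$ be the orthogonal projection onto $z^\perp$. Let $\nu=C_0n(m+\sigma^2)$, where $C_0$ is a large universal constant.

Let $\gamma\in\mathbb R^3$ and $\gamma'\in\mathbb R^D$ have independent entries, either all standard Gaussian or all Rademacher. With probability $1/2$ each, set
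$$x=\big((2A)^{1/2}\gamma,\ 0\big)\quad\text{(type 1)},\qquad x=\big(\sqrt{2m}\,P\gamma,\ \sqrt{\nu/D}\,\gamma'\big)\quad\text{(type 2)} .$$
Take $w^*=(\beta^*,0)$. Then
$$\Sigma=\operatorname{diag}\Big(A+mP,\ \frac{\nu}{2D}I_D\Big).$$

Each component is sub-Gaussian with its own covariance as variance proxy, and that covariance is at most $2\Sigma$. This gives property 1. The Rademacher version satisfies $\|x\|^2\le2\nu$. Also $\|f^*\|^2=5+m\|P\beta^*\|^2\le5+0.77m\le m$ when $m\ge22$.

Order the samples by type and write
$$X=\begin{pmatrix}\Xi_1&0\\ \Xi_2&N\end{pmatrix},\qquad \hat A=\Xi_1^\top\Xi_1/n .$$
Split $y$ and $\varepsilon$ in the same way. We have
$$\Xi_2z=0,\qquad \Xi_1e_3=0,\qquad \mathbb E\|\hat A-A\|_F^2\le C/n .$$
Given the types, $NN^\top\to\nu I$ in probability as $D\to\infty$, by the law of large numbers. Fix $D\ge\nu\,\mathbb Ey^2$ so large that
$$\mathbb P\big(NN^\top\succeq\nu I/2\big)\ge1-\frac1{1000n}.\tag{6}$$

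### Ridge has bounded risk

Let $(\hat\beta,\hat\theta)$ minimize $\|y-Xw\|^2+n\|w\|^2$. Minimizing first over the last $D$ coordinates shows that $\hat\beta$ minimizes
$$\|y_1-\Xi_1\beta\|^2+(y_2-\Xi_2\beta)^\top W(y_2-\Xi_2\beta)+n\|\beta\|^2,\qquad W=n(NN^\top+nI)^{-1}.$$
Put
$$G=\hat A+\Xi_2^\top W\Xi_2/n\succeq0,\qquad \zeta=(\Xi_1^\top\varepsilon_1+\Xi_2^\top W\varepsilon_2)/n .$$
The normal equation is $(I+G)(\beta^*-\hat\beta)=\beta^*-\zeta$. Since $\Xi_2z=0$, we also have $(I+G)z=\beta^*+(\hat A-A)z$. Subtracting gives
$$\|\beta^*-\hat\beta-z\|\le\|\zeta\|+\|(\hat A-A)z\| .$$

By (6) and $\|W\|\le1$, we have $\mathbb E\|W\|^2\le(2n/\nu)^2+1/(1000n)\le1/m$. Given the types, $W$ is independent of $\Xi_2$, and each row of $\Xi_2$ has mean squared norm $4m$. Hence
$$\mathbb E\|\zeta\|^2\le\frac{\sigma^2}{n^2}\big(5n+4mn\,\mathbb E\|W\|^2\big)\le\frac{9\sigma^2}n\le\frac9m .$$
It follows that $\mathbb E\|\beta^*-\hat\beta-z\|^2\le C/m$. As $Pz=0$, the first three coordinates contribute at most
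$$2z^\top Az+2(4+m)\,C/m$$
to the risk, which is bounded by a universal constant.

Comparing the ridge objective with its value at zero gives $n\|\hat\theta\|^2\le\|y\|^2$. The remaining coordinates therefore contribute at most $\nu\,\mathbb Ey^2/(2D)\le1$. This proves property 2.

### Every steep filter fails

Fix a small universal $\delta\in(0,1/2)$, to be chosen at the end. Write $^+$ for the pseudoinverse. We claim that if $C_0$ and $m_0$ are large enough in terms of $\delta$, then with probability at least $0.99$,
$$\|\hat A-A\|\le\delta,\qquad NN^\top\succeq\nu I/2,\qquad\|N^+\Xi_2\|\le\delta,\qquad\|X^+\varepsilon\|\le\delta.\tag{7}$$

The first condition follows from Markov's inequality, and the second from (6). The second implies $\|N^+\|^2\le2/\nu$. Since $\mathbb E\|\Xi_2\|_F^2=2mn\le2\nu/C_0$, Markov's inequality then gives the third.

For the fourth, note that $N$ has full row rank. So the vector
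$$\big(\beta,\ N^+(\varepsilon_2-\Xi_2\beta)\big),\qquad\beta=\Xi_1^+\varepsilon_1,$$
is a least-squares solution of $Xw=\varepsilon$, and its norm bounds $\|X^+\varepsilon\|$. Under the first two conditions, $\hat A$ has exactly two nonzero eigenvalues, both at least $1/2$, and
$$\mathbb E[\|\beta\|^2\mid X]\le\frac{4\sigma^2}n\le\frac4{m_0},\qquad \mathbb E[\|N^+\varepsilon_2\|^2\mid X]\le\frac{2n\sigma^2}\nu\le\frac2{C_0}.$$
Markov's inequality and the third condition complete the proof of (7).

Work on the event (7), and let $(s_1,s_2,s_3)=(1,4,0)$. For $j=1,2,3$ put $v_j=(e_j,-N^+\Xi_2e_j)$. Then $Xv_j=(\Xi_1e_j,0)$, so $Sv_j=(\hat Ae_j,0)$. Identifying $e_j$ with $(e_j,0)$, we get
$$\|v_j-e_j\|\le\delta,\qquad\|(S-s_j)v_j\|\le5\delta,\qquad Sv_3=0 .$$
Let $P_1,P_2,P_3$ be the spectral projections of $S$ onto the disjoint sets $[\frac34,\frac54]$, $[\frac{15}4,\frac{17}4]$ and $\{0\}$. The last display gives $\|(I-P_j)e_j\|\le21\delta$.

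Let $\psi$ be any steep filter. Since $\|\psi(S)\|\le1$,
$$e_j^\top\psi(S)e_k=(P_je_j)^\top\psi(S)P_ke_k+O(\delta)\qquad(j,k\le3),$$
with a universal constant. The upper $3\times3$ block of $\psi(S)$ is therefore within $O(\delta)$ of a matrix $\operatorname{diag}(p_1,p_2,1)$ with
$$\psi(5/4)\le p_1\le1,\qquad 0\le p_2\le\psi(15/4)\le\psi(5/4)^3\le p_1^3 .$$

Since $\hat w_\psi=(I-\psi(S))X^+y$, we have
$$w^*-\hat w_\psi=\psi(S)w^*-(I-\psi(S))X^+\varepsilon .$$
So the first three coordinates of $w^*-\hat w_\psi$ lie within $O(\delta)$ of the compact set
$$\mathcal K=\{(p_1,p_2,1):\ 0\le p_1\le1,\ 0\le p_2\le p_1^3\}.$$
This set does not meet the line $\mathbb Rz$, because $1/5>(1/2)^3$. Thus $c_1=\min_{p\in\mathcal K}\|Pp\|$ is a positive universal constant. Choose $\delta$ so that the $O(\delta)$ error is at most $c_1/2$. Then $\mathcal E(\hat w_\psi)\ge mc_1^2/4$. The event (7) does not depend on $\psi$, which proves property 3. ∎

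## 6. Proofs of Theorems 3 and 4

### A common reduction

The estimators are rotation equivariant. In both theorems we may therefore assume that $x$ has independent symmetric coordinates, with $\Sigma=\operatorname{diag}(\mu_j)$. The variance term is bounded in (4), so it remains to treat the bias.

For a diagonal sign matrix $\Theta$, the matrix $X\Theta$ has the same law as $X$. This substitution preserves $K$, hence the schedule, and replaces $\psi(S)$ by $\Theta\psi(S)\Theta$. Averaging over independent uniform signs gives
$$\mathbb E\|\Sigma^{1/2}\psi(S)w^*\|^2=\sum_j(w_j^*)^2\Big(\mu_j\,\mathbb E\,\psi(S)_{jj}^2+O_j(\psi)\Big),\tag{8}$$
where $O_j(\psi)=\mathbb E\sum_{k\ne j}\mu_k\,\psi(S)_{kj}^2$. The same formula holds for the ridge filter $u$. By Lemma 1,
$$0\le\psi(S)_{jj}\le u(S)_{jj}.\tag{9}$$

Fix $j$, and let $a$ be the $j$-th column of $Z$. Let $M$ be $\Sigma^{1/2}Z^\top$ with row $j$ deleted, and let $K_0=K-aa^\top$. Then $a$ is independent of $(M,K_0)$, and $\mathbb Eaa^\top=\mu_jI/n$. Since $\psi(S)=I-Z^\top g(K)Z$,
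$$O_j(\psi)=\mathbb E\|Mg(K)a\|^2.\tag{10}$$

Finally, the product rule applied to $sg(s)=1-\psi(s)$ gives $s\,g[s,t]+g(t)=-\psi[s,t]$. Hence, for any matrix $Y$ with $n$ rows,
$$Y^\top g[YY^\top,t]\,Y+g(t)I=-\psi[Y^\top Y,t].\tag{11}$$

### Proof of Theorem 3

Lemma 2 and (11) give $g(K)a=\Phi_\psi(K_0)a$, where
$$\Phi_\psi(t)=g(t)+a^\top g[K,t]a=-\psi[S,t]_{jj}.$$
Condition on all columns except $a$. Choose an orthonormal eigenbasis $(v_l)$ of $K_0$, with eigenvalues $t_l$, and write $a=\sum_l\alpha_lv_l$. Since $a$ is an isotropic Gaussian vector, its law is invariant under sign changes of the $\alpha_l$.

Such a sign change is an orthogonal map $\Omega$ that commutes with $K_0$. It sends $(a,K)$ to $(\Omega a,\Omega K\Omega^\top)$. It therefore preserves the eigenvalues of $K$, the schedule, and the function $\Phi_\psi$. Averaging over these signs removes the cross terms in (10):
$$O_j(\psi)=\mathbb E\sum_l\alpha_l^2\,\Phi_\psi(t_l)^2\,\|Mv_l\|^2 .$$
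The same formula holds for $u$.

Each $t_l$ lies in $[0,\|K\|]\subset\Lambda$. By (1) and Lemma 1,
$$0\le-\psi[s,t]\le-L\,u[s,t]\qquad(s,t\in\Lambda).$$
Applying this to $S$ and taking the $(j,j)$ entry gives $0\le\Phi_\psi(t_l)\le L\Phi_u(t_l)$. Hence $O_j(\psi)\le L^2O_j(u)$. Together with (4), (8) and (9), this proves the theorem. ∎

### Proof of Theorem 4

We show that
$$O_j(\psi)\le C\mu_jV,\tag{12}$$
with $V$ as in (3). The difficulty in (10) is that $K$ depends on $a$. We remove this dependence by an exact identity.

Let $a'$ be a copy of $a$, independent of the sample. Let $Y$ be $Z$ with $a'$ appended as a new column, indexed by $j'$. Put
$$K'=K_0+a'a'^\top,\qquad K''=YY^\top=K'+aa^\top=K+a'a'^\top,\qquad S''=Y^\top Y .$$
Throughout, $\psi=F\circ u$ is the filter chosen from the original sample.

Define $\Phi_l(t)=-\psi[S'',t]_{jl}$ for $l\in\{j,j'\}$. Apply Lemma 2, with $b=a$, to each of the two decompositions of $K''$. By (11),
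$$g(K'')a=\Phi_j(K')a,\qquad g(K'')a=g(K)a+\Phi_{j'}(K)a' .$$
Therefore
$$g(K)a=\Phi_j(K')a-\Phi_{j'}(K)a'.\tag{13}$$

By (1), $\Phi_l(t)=J_l(u(t))/(t+\lambda)$, where
$$J_l(v)=\big(u(S'')\,F[u(S''),v]\big)_{jl}.$$
These functions are random, but Lemma 1 gives the deterministic bounds $|J_l|,|J_l'|\le C$. With $\Pi_t=\mathbf 1\{u(K')>t\}$, Lemma 3 yields
$$\|M\Phi_j(K')a\|^2\le C\Big(\|M(K'+\lambda)^{-1}a\|^2+\int_0^1\|M(K'+\lambda)^{-1}\Pi_ta\|^2\,dt\Big).$$

Every matrix on the right is independent of $a$, and $(M,K')$ has the same law as $(M,K)$. So for $\Pi=I$ or $\Pi=\Pi_t$,
$$\mathbb E\|M(K'+\lambda)^{-1}\Pi a\|^2=\frac{\mu_j}n\,\mathbb E\|M(K'+\lambda)^{-1}\Pi\|_F^2\le\mu_jV .$$
The second term of (13) is bounded in the same way, because $a'$ is independent of $(M,K)$. This proves (12).

Combining (4), (8), (9) and (12),
$$\mathcal R(\hat w_{\rm GD})\le B+C\|f^*\|^2V+L^2\sigma^2V\le(L^2+C\,\mathrm{SNR})(B+\sigma^2V).\qquad∎$$

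Symmetry was used only to obtain (8). The theorem therefore also holds for independent centered coordinates when the risks and $\|f^*\|^2$ are averaged over a prior with $\mathbb Ew^*_jw^*_k=0$ for $j\ne k$. This is the alternative symmetry assumption of [3].

## 7. Proofs of Theorem 5 and Corollary B

In the proof of Theorem 5 we draw $n+1$ samples and keep the normalization by $n$. Let $Z$ have rows $z_i^\top$, where $z_i=x_i/\sqrt n$. Put
$$S=Z^\top Z,\qquad K=ZZ^\top,\qquad U=u(K),\qquad S_i=S-z_iz_i^\top .$$
Thus $S_i$ is the sample covariance with observation $i$ omitted. The spectra of $S$, $K$ and $S_i$ lie in $[0,2R^2]\subset\Lambda$.

Let $Q_\psi$ be the matrix that sends $y$ to the leave-one-out residuals $y_i-\langle\hat w_\psi^{(-i)},x_i\rangle$. Its diagonal entries equal one, so
$$f^*(x_i)-\langle\hat w^{(-i)}_\psi,x_i\rangle=[Q_\psi f]_i+\sum_{j\ne i}(Q_\psi)_{ij}\varepsilon_j .$$
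The left side has mean square $\mathcal R(\hat w_\psi)$ for each $i$. With $\sigma_j^2=\mathbb E[\varepsilon_j^2\mid x_j]$, we obtain
$$(n+1)\mathcal R(\hat w_\psi)=\mathbb E\Big[\|Q_\psi f\|^2+\sum_j\sigma_j^2\sum_{i\ne j}(Q_\psi)_{ij}^2\Big].\tag{14}$$
We compare each term with its ridge counterpart, for every realization of the design.

**A formula for $Q_\psi$.** By Lemma 2, $g(S_i)z_i=(g-\Psi_i)(S)z_i$, where $\Psi_i(t)=z_i^\top g[S_i,t]z_i$. Hence
$$\langle\hat w_\psi^{(-i)},x_i\rangle=z_i^\top g(S_i)(Z^\top y-z_iy_i)=[K(g-\Psi_i)(K)y]_i-y_i\,z_i^\top g(S_i)z_i .$$
Using $g(s)+t\,g[s,t]=-\psi[s,t]$, we find
$$[Q_\psi y]_i=[\varphi_i(K)y]_i,\qquad \varphi_i(t)=\psi(t)-z_i^\top\psi[S_i,t]z_i .$$
By (1), this reads
$$[Q_\psi y]_i=[F(U)y]_i+[H_i(U)Uy]_i,\qquad H_i(v)=z_i^\top(S_i+\lambda)^{-1}F[u(S_i),v]\,z_i.\tag{15}$$
Since $\|z_i\|^2/\lambda\le\rho$, Lemma 1 gives $|H_i|,|H_i'|,|H_i''|\le C\rho$ on $[0,1]$.

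For ridge, $F(v)=v$, and (15) becomes
$$[Q_uy]_i=d_i\,[Uy]_i,\qquad d_i=1+z_i^\top(S_i+\lambda)^{-1}z_i\ge1.\tag{16}$$

**Bias.** On the spectrum of $U$ we have $0\le F(v)\le v$. By (15), Lemma 3 and (16),
$$\|Q_\psi f\|\le(1+C\rho)\|Uf\|\le(1+C\rho)\|Q_uf\|.\tag{17}$$

**Variance.** Fix $j$. Put $v_0=U_{jj}\in u(\Lambda)$ and $b=(U-v_0I)e_j$, so that $\|b\|^2=\sum_{i\ne j}U_{ij}^2$. For any $C^1$ function $J$ and any $i\ne j$,
$$J(U)_{ij}=[(J(U)-J(v_0)I)e_j]_i=\big[J[U,v_0]\,b\big]_i .$$
Apply this first to $J=F$, for which $\|F[U,v_0]\|\le L$. Then apply it to $J_i(v)=vH_i(v)$. The functions $v\mapsto J_i[v,v_0]$ and their derivatives are bounded by $C\rho$, so Lemma 3 applies to them. By (15) and (16),
$$\Big(\sum_{i\ne j}(Q_\psi)_{ij}^2\Big)^{1/2}\le(L+C\rho)\|b\|\le(L+C\rho)\Big(\sum_{i\ne j}(Q_u)_{ij}^2\Big)^{1/2}.\tag{18}$$
Substituting (17) and (18) into (14) proves Theorem 5. ∎

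Inequality (17) holds for every response vector. So on every data set with $\|x_i\|\le R$, the leave-one-out error of GD is at most $(1+C\rho)^2$ times that of ridge.

**Proof of Corollary B.** If $R^2/n\le\lambda\le4R^2$, let $t$ be the largest power of two not exceeding $4R^2/\lambda$. Then $t\in\mathcal T$, the iterate $w_t$ is matched to $\lambda$, and $\rho\le1$. Apply Theorem 5.

If $\lambda>4R^2$, the noiseless ridge fit satisfies $\|\tilde w\|\le R\|f\|/(\lambda\sqrt n)$. Hence $\mathbb E\|\Sigma^{1/2}\tilde w\|^2\le\|f^*\|^2/16$. The triangle inequality gives
$$\mathcal R(\hat w_\lambda)\ge\mathcal R(\tilde w)\ge\tfrac9{16}\|f^*\|^2=\tfrac9{16}\mathcal R(w_0).\qquad∎$$

## 8. Scope

Theorem 2 is a worst-case construction. It uses a high ambient dimension and a precisely tuned penalty, and it makes no claim about momentum or steps larger than $1/\|S\|$. For misspecified models, all risks here are measured against the regression function rather than the best linear predictor. The threshold $\rho=O(1)$ in Theorem 5 is sharp, but beyond it we only show that the worst-case ratio lies between $c\rho$ and $C\rho^2$, for $C\le\rho\le n$. We do not know whether the dependence on SNR in Theorem 4 is necessary.
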